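\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}

\title{The exponent of the subshift associated with an $\tilde A_2$ group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ act freely and transitively, by type rotating automorphisms, on the vertices of an $\widetilde A_2$ building of order $q$. Robertson and Steger proved that any two labelled triangles can be joined in six steps along a wall. We show that three steps suffice if $q\ge3$, that four suffice if $q=2$, and that these numbers are optimal for every prime power $q$. The upper bounds come from counting incidences in finite projective planes. For $q\ge 5$, optimality comes from a family of triangle presentations invariant under a split torus.
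\end{abstract}

\maketitle

\section{Introduction}

Let $\cB$ be a thick building of type $\widetilde A_2$ and finite order $q$, so that each edge belongs to $q+1$ triangles. A group $\Gamma$ of type rotating automorphisms which is simply transitive on the vertices of $\cB$ is called an {\it $\widetilde A_2$ group} of order $q$.

These groups have the following description \cite{cmsz}. Let $P$ be the point set of a projective plane of order $q$, and let $\lambda$ be a bijection from points to lines. A {\it triangle presentation} is a set $\cT\subset P^3$ such that
\begin{itemize}
\item[(i)] $\cT$ is closed under cyclic permutation of triples;
\item[(ii)] a pair $(x,y)$ begins exactly one triple of $\cT$ if $y\in\lambda(x)$, and none otherwise.
\end{itemize}
The group with generating set $P$ and relations $xyz=1$, for $(x,y,z)\in\cT$, is an $\widetilde A_2$ group, and every $\widetilde A_2$ group arises in this way. Its Cayley graph is the $1$-skeleton of $\cB$. Edges are therefore directed and labelled by $P$, and triangles with a chosen first edge are labelled by $\cT$.

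\begin{example}\label{C1}
The group C.1 of \cite{cmsz} has order $q=2$. Here $P=\{0,\dots,6\}$, and $\cT$ consists of the cyclic permutations of
\[006,\quad 023,\quad 126,\quad 135,\quad 154,\quad 245,\quad 346.\]
\end{example}

Consider the row of triangles between two neighbouring parallel walls of an apartment. The edges which cross the row form a directed zigzag path. Read the label of a triangle standing on one of the two walls with its edge on that wall last, as in Figure \ref{row}. A {\it step} leads from such a triangle to the next one standing on the same wall, in the direction of the path. For $\alpha,\beta\in\cT$, put $M(\alpha,\beta)=1$ if some step leads from the label $\alpha$ to the label $\beta$, and $M(\alpha,\beta)=0$ otherwise. Up to a cyclic relabelling of $\cT$, the two transition matrices of the subshift studied in \cite{rs2} are $M$ and its transpose.

\begin{figure}[htbp]
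\centering
\begin{tikzpicture}[>=stealth]
\draw (0,0)--(8,0); \draw[dashed] (1,1.7)--(7,1.7);
\foreach \i/\s/\t in {0/x/y,2/a/b,4/c/d,6/u/v}{
\draw[->] (\i,0)--node[left]{$\s$}(\i+1,1.7);
\draw[->] (\i+1,1.7)--node[right]{$\t$}(\i+2,0);}
\draw[->] (2,0)--node[below]{$z$}(0,0);
\draw[->] (8,0)--node[below]{$w$}(6,0);
\node at (1,0.55){$\alpha$}; \node at (7,0.55){$\beta$};
\end{tikzpicture}
\caption{Three steps from $\alpha=(x,y,z)$ to $\beta=(u,v,w)$.}\label{row}
\end{figure}

The {\it exponent} of $\Gamma$, with its given action, is the least $r\ge1$ for which all entries of $M^r$ are positive. Every row of $M$ has $q^2$ nonzero entries, so all higher powers are then positive too. Since $q^2<\#\cT=(q+1)(q^2+q+1)$, the exponent is at least $2$.

Irreducibility of the subshift is needed for the simplicity of the $C^*$-algebras of \cite{rs1}. The main theorem of Robertson and Steger in \cite{rs2} says that $M$ is irreducible, and their closing remark gives the bound $6$ for the exponent. The qualitative statement now belongs to a wider theory. Bader, Caprace and L\'ecureux \cite{bcl} proved ergodicity of the singular Cartan flow for cocompact lattices in $\widetilde A_2$ buildings, and L\'ecureux and Witzel \cite{lw} treat other two dimensional Euclidean buildings. Caprace and Thom \cite{ct} derive mixing for Weyl-transitive groups from estimates on Hecke operators. For quotients of the building of $\mathrm{PGL}_3$, the spectrum of the chamber operator was computed in \cite{klw}. We know of no earlier improvement of the bound $6$.

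Our main result replaces it by the best possible bound.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] An $\widetilde A_2$ group of order $q$ has exponent at most $3$ if $q\ge3$, and at most $4$ if $q=2$.
\item[(b)] For every prime power $q$, equality holds for some $\widetilde A_2$ group of order $q$.
\end{itemize}
\end{theorem}

Part (a) makes no assumption on the projective plane, and is proved in Section 2. The idea of working inwards from both ends, and the set $B$ used there, come from \cite{rs2}. Part (b) is proved in Section 3. There we also exhibit groups of exponent $2$, so that for each prime power $q\ge13$ the exponents which occur are exactly $2$ and $3$. Section 4 records what survives for arbitrary lattices in arbitrary locally finite thick buildings.

\section{Proof of the upper bounds}

Put $n=q^2+q+1$. Write $x\to y$, and call the pair an {\it arc}, if $y\in\lambda(x)$. In that case $x*y$ denotes the point with $(x,y,x*y)\in\cT$. Let
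\[x^+=\{y: x\to y\},\qquad y^-=\{x:x\to y\}.\]
The sets $x^+$ are the lines of the given plane. The sets $y^-$ are the lines of a second plane on $P$, dual to the first. The map $a\mapsto y*a$ is a bijection from $y^+$ to $y^-$. Reversing all triples gives another triangle presentation, with the two planes interchanged. We call this symmetry {\it reversal}.

A {\it strip} is a word $x_0x_1\cdots x_m$ with $x_i\to x_{i+1}$ for all $i$, in which no three consecutive letters form a triple of $\cT$.

\begin{lemma}\label{strips}
Let $\alpha=(x,y,z)$ and $\beta=(u,v,w)$ belong to $\cT$. Then $M^r(\alpha,\beta)$ is the number of strips with $2r+2$ letters which begin with $xy$ and end with $uv$.
\end{lemma}

\begin{proof}
A word with $x_i\to x_{i+1}$ labels a path in $\cB$ in which any two consecutive edges lie in a unique triangle. Two successive such triangles coincide exactly when the three letters involved form a triple of $\cT$. Hence the zigzag path of a row is labelled by a strip. Conversely, a strip gives a gallery without repetitions whose type runs cyclically through the three generators of the Weyl group. This type is reduced, so the gallery lies in an apartment, where it forms part of a row. This proves the case $r=1$. The general case follows, since strips which overlap in two letters combine to form a strip.
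\end{proof}

Fix $\alpha=(x,y,z)$ and $\beta=(u,v,w)$. Write
\[y^+=\{z,a_1,\dots,a_q\},\qquad u^-=\{w,d_1,\dots,d_q\},\]
and put $s_i=y*a_i$ and $t_j=d_j*u$. Then
\[y^-=\{x,s_1,\dots,s_q\},\qquad u^+=\{v,t_1,\dots,t_q\}.\]
Define
\[B_i=a_i^+-\{s_i\},\quad B=\bigcup_iB_i,\qquad C_j=d_j^--\{t_j\},\quad C=\bigcup_jC_j.\]
Thus $xya_ib$ is a strip if and only if $b\in B_i$, and $cd_juv$ is a strip if and only if $c\in C_j$. Reversal interchanges the roles of $B$ and $C$.

A point of $B$ is {\it simple} if it lies in only one $B_i$, and likewise for $C$. Let $k=\#B$ and $l=\#C$, and let $k_1$, $l_1$ be the numbers of simple points of $B$, $C$. Put $h=q(q+1)/2$.

\begin{lemma}\label{size}
We have $k\ge h$ and $k_1\le q+3(k-h)$. The same holds for $l$ and $l_1$.
\end{lemma}

\begin{proof}
Let $m(b)$ be the number of sets $B_i$ containing $b$. Then $\sum m(b)=q^2$. Two lines meet only once, so $\sum\binom{m(b)}2\le\binom q2$. Summing $\binom m2\ge m-1$ over $B$ gives the first inequality. For the second, sum $\binom m2\ge 2m-3$, noting that the difference of the two sides is $1$ when $m=1$.
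\end{proof}

For $X,Y\subset P$, let $E(X,Y)$ be the number of arcs from $X$ to $Y$. Part (a) of the next lemma is the usual eigenvalue estimate (see \cite{ha}).

\begin{lemma}\label{inc}
Let $\#X=i$ and $\#Y=j$.
\begin{itemize}
\item[(a)] $nE(X,Y)\ge(q+1)ij-\sqrt{q\,i(n-i)\,j(n-j)}$.
\item[(b)] Let $q=3$ and $i\in\{6,7\}$. Let $n_m$ be the number of $p\in P$ with $\#(p^-\cap X)=m$. Put $\nu=6$ if $i=6$, and $\nu=4$ if $i=7$. Then
\[3n_0+n_1+n_4=\nu,\qquad E(X,Y)\ge 2j-\nu+n_0+n_4.\]
\item[(c)] For $q=3$, the number $E(X,Y)$ is at least the entry of the following table.
\[\begin{array}{c|cccc}
i\backslash j&6&7&8&9\\ \hline
6&6&8&10&12\\
7&8&10&13&15\\
8&10&13&15&18\\
9&12&15&18&21
\end{array}\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The adjacency matrix $A$ of the relation $\to$ has all row and column sums $q+1$, and $A^TA=qI+J$, where $J$ has all entries $1$. So $A$ has norm $\sqrt q$ on the vectors of sum zero. Split $1_X$ and $1_Y$ into a constant vector and a vector of sum zero, and apply the Cauchy--Schwarz inequality.

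(b) We have $\sum n_m=13$, $\sum mn_m=4i$ and $\sum m(m-1)n_m=i(i-1)$. Therefore $\sum(m-2)(m-3)n_m=i^2-17i+78=2\nu$, which is the identity. The inequality follows from $E(X,Y)\ge 2j-n_1-2n_0$.

(c) By reversal assume that $i\le j$. The entries with $i\ge8$ follow from (a). The others follow from (b), once we exclude $E(X,Y)=2j-4$ for $i=7$, $j\ge8$. That equality would force $n_0=n_4=0$, hence $n_1=4$ and $n_2=3$. It would also force $\#(p^-\cap X)\le2$ for all $p\in Y$. But only seven points have this property.
\end{proof}

Put $e=E(B,C)$. An arc $b\to c$ from $B$ to $C$ is {\it left marked} if $b\in B_i$ and $b*c=a_i$ for some $i$. It is a {\it left arc} if in addition $b$ is simple. Similarly, it is {\it right marked} if $c\in C_j$ and $b*c=d_j$ for some $j$, and a {\it right arc} if in addition $c$ is simple.

\begin{lemma}\label{arcs}
Suppose that $M^3(\alpha,\beta)=0$.
\begin{itemize}
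\item[(a)] Every arc from $B$ to $C$ is a left arc or a right arc.
\item[(b)] Exactly one left marked arc ends at each point of $C-z^-$, and none ends in $z^-$. Exactly one right marked arc begins at each point of $B-w^+$, and none begins in $w^+$.
\item[(c)] $e\le\min(k_1,l)+\min(l_1,k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $b\to c$ is not a left arc, there is an $i$ with $b\in B_i$ and $b*c\ne a_i$. If it is not a right arc, there is a $j$ with $c\in C_j$ and $b*c\ne d_j$. If both occur, then $xya_ibcd_juv$ is a strip, contrary to the hypothesis.

(b) As $b$ runs through $B_i$, the point $a_i*b$ runs once through $a_i^--\{y\}$. The lines of the second plane through $y$ are $z^-,a_1^-,\dots,a_q^-$, so the sets $a_i^--\{y\}$ partition $P-z^-$. The second assertion follows by reversal.

(c) Each simple point of $B$ begins at most one left arc, and each point of $C$ ends at most one. Right arcs are counted in the same way.
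\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We treat $q=2$ and $q\geq4$ first, since $q=3$ needs a finer count.

\medskip
\noindent{\bf Case 1:} $q=2$. For $b\in B$, let $N_b\subset b^+$ be the set of $c$ for which there is a strip $xyabc$. It has two elements if $b$ is simple, and three otherwise. The sets $N_b$ therefore have sizes $3,2,2$ or $2,2,2,2$, according as $B_1$ and $B_2$ meet or not.

Suppose that $c$ lies in $m\le3$ of the sets $N_b$. The number of arcs $c\to d$ which end a strip $xyabcd$ is $0,2,3,3$ for $m=0,1,2,3$. In each case this is $2m-\binom m2$. So the total number of such arcs is
\[2\sum_b\#N_b-\pi,\]
where $\pi$ is the number of pairs of sets $N_b$ which meet. For sizes $3,2,2$ this is at least $14-3=11$.

For sizes $2,2,2,2$ we claim that $\pi\le5$. Otherwise each $N_b$ meets the other three sets, and so each of the four lines $b^+$ belongs to a concurrent triple of these lines. There are then two such triples. They share two lines, so all four lines are concurrent, which is impossible for $q=2$. The total is thus at least $16-5=11$.

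By reversal, at least $11$ arcs begin a six letter strip ending with $uv$. There are only $21$ arcs, so one arc has both properties. The two strips combine, and $M^4(\alpha,\beta)>0$.

\medskip
\noindent{\bf Case 2:} $q\ge4$. Suppose that $M^3(\alpha,\beta)=0$, so that $e\le k_1+l_1$. Since $h\ge10$, we have
\[n=2h+1\le2.1h,\qquad q\le0.4h,\qquad k(n-k),\ l(n-l)\le h(h+1)\le1.1h^2.\]
By Lemma \ref{size},
\[k_1\le\tfrac13k+\tfrac23\bigl(q+3(k-h)\bigr)\le0.6h+\tfrac73(k-h),\]
and similarly for $l_1$. With $t=k+l-2h\ge0$, this gives
\[ne\le2.52h^2+4.9ht.\]
On the other hand $kl\ge h^2+ht$, so Lemma \ref{inc}(a) gives
\[ne\ge(q+1-1.1\sqrt q)h^2+(q+1)ht\ge2.8h^2+5ht.\]
This is a contradiction.

\medskip
\noindent{\bf Case 3:} $q=3$. Suppose that $M^3(\alpha,\beta)=0$. Let $\sigma_B$ be the number of $s_i$ which lie in $B$, and $\sigma_C$ the number of $t_j$ which lie in $C$. Recall that the $s_i$ are distinct. If the three lines $a_i^+$ form a triangle, then $k=6+\sigma_B$ and $k_1=3+2\sigma_B$. If they are concurrent, then $\sigma_B\le1$, $k=7+\sigma_B$ and $k_1=6+\sigma_B$. So $B$, and likewise $C$, has one of five types.
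\[\begin{array}{c|ccccc}
&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{V}\\ \hline
k&6&7&7&8&9\\
k_1&3&5&6&7&9\\
\sigma_B&0&1&0&1\text{ or }2&3
\end{array}\]
If $k\le7$, every $B_i$ contains a point which is not simple. Any $s_i$ which lies in $B$ is simple when $B$ has type II.

By Lemma \ref{arcs}(a) and (b),
\begin{equation}\label{exact}
e=k+l-\Delta,\qquad\text{where }\Delta=\#(B\cap w^+)+\#(C\cap z^-)+\delta
\end{equation}
and $\delta$ is the number of arcs marked on both sides. Such arcs come only from coincidences $a_i=d_j$. For a given coincidence they correspond to the four triples of $\cT$ beginning with $a_i$, with $(a_i,s_i,y)$ and $(a_i,u,t_j)$ removed. If $u=s_i$, which is equivalent to $y=t_j$, the coincidence contributes $3$ to $\delta$. Otherwise it contributes $2$, and then $u\in B\cap w^+$ and $y\in C\cap z^-$. In particular $\delta\ne1$.

For $\{k,l\}=\{6,8\},\{6,9\},\{7,9\},\{8,8\},\{8,9\},\{9,9\}$, Lemma \ref{arcs}(c) bounds $e$ by $9,9,13,14,15,18$ respectively. All of these contradict Lemma \ref{inc}(c). So either $k,l\le7$ or $\{k,l\}=\{7,8\}$. In the latter case $e\ge13$, and hence $\Delta\le2$. Thus
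\begin{equation}\label{small}
\Delta\ge3\quad\Longrightarrow\quad k,l\le7.
\end{equation}

Call $\#(p^-\cap B)$ the {\it degree} of $p$, and let $n_m$ be the number of points of degree $m$. By Lemma \ref{arcs}, a point of $C$ has degree at most $2$. Its degree is at most $1$ if it lies in $z^-$ or is not simple, and is $0$ if both hold. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If $k=6$, $l\le7$ and $n_0>0$, then $C$ has type III, $e=9$ and $B\cap w^+=\emptyset$.
\end{itemize}
Indeed, Lemmas \ref{inc}(b) and \ref{arcs}(c) give $2l-5\le e\le3+l_1$. This is possible only for type III, and then with equality. There are then six right arcs, and they begin at distinct points of $B-w^+$.

\smallskip
{\it Step 1: $z$ is not one of the $d_j$, and $w$ is not one of the $a_i$.}
By reversal it suffices to exclude $z=d_j$. In that event $C_j\subset z^-$, so $k,l\le7$ by \eqref{small}. The three points of $C_j$ have degree at most $1$, and one of them is not simple and has degree $0$. Hence $3n_0+n_1\ge5$, and $k=6$ by Lemma \ref{inc}(b). Now $(*)$ applies. Since $\sigma_C=0$, we have $C\cap z^-=C_j$, and \eqref{exact} reads $9=13-3-\delta$. This gives $\delta=1$, which is impossible.

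\smallskip
{\it Step 2: if $a_i=d_j$, then $u=s_i$ and $y=t_j$.}
Otherwise $u\in B\cap w^+$, $y\in C\cap z^-$ and $\Delta\ge4$, so that $k,l\le7$. Any arc $b\to y$ with $b\in B$ is a right arc, so $b*y\ne z$ by Step 1. Hence $b\ne x$, and $b$ is one of $s_1,s_2,s_3$. Thus $y$ has degree $0$ if $\sigma_B=0$. It follows from $(*)$ that $k\ne6$, and by reversal $l\ne6$.

Now $k=l=7$ and $e\le10$. Lemma \ref{inc}(b) gives $e=10$ and $n_0=n_4=0$. So $y$ has degree $1$, and there is an arc $b\to y$ with $b\in B\cap\{s_1,s_2,s_3\}$. Therefore $B$ has type II and $b$ is simple. By reversal $C$ also has type II.

Since $e=k_1+l_1$, every simple point of $B$ begins a left arc. Let $b\to c$ be this arc for $b$. Then $c\ne y$, because $y\in z^-$. The degrees of the four points of $b^+$ therefore add up to at most $1+2+3+3=9$. But this sum is $4+6=10$, since $b^+$ meets each of the other six lines $p^+$, $p\in B$, exactly once. This contradiction completes Step 2.

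\smallskip
{\it Step 3: enlarging $B$ and $C$.}
If $y\in C_j$, then $d_j\in y^+$ and $y\ne t_j$, contrary to Steps 1 and 2. So $y\notin C$, and similarly $u\notin B$. Put
\[e'=E(B\cup\{u\},C\cup\{y\})=e+\#(y^-\cap B)+\#(u^+\cap C)+E(\{u\},\{y\}).\]
We have $\#(y^-\cap B)\le\sigma_B+1$ and $\#(u^+\cap C)\le\sigma_C+1$. Suppose that $u\to y$. Either $u=x$, in which case $x\notin B$ and $\#(y^-\cap B)=\sigma_B$, or $u=s_i$ for some $i$. In the second case $a_i\in u^-$, so $a_i$ is one of the $d_j$ by Step 1, and $\delta\ge3$. Consequently
\begin{equation}\label{enlarge}
e'\le e+\sigma_B+\sigma_C+2+\varepsilon,
\end{equation}
where $\varepsilon=1$ if $\delta\ge3$, and $\varepsilon=0$ otherwise.

Now $e\le k_1+l_1$, and $k_1+\sigma_B$ is at most $3,6,9$ for $k=6,7,8$. Comparing \eqref{enlarge} with Lemma \ref{inc}(c), for sets of sizes $k+1$ and $l+1$, we obtain
\[\begin{array}{c|cccc}
\{k,l\}&\{6,6\}&\{6,7\}&\{7,7\}&\{7,8\}\\ \hline
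e'\le&8+\varepsilon&11+\varepsilon&14+\varepsilon&17+\varepsilon\\
e'\ge&10&13&15&18
\end{array}\]
Hence $\varepsilon=1$, and $k=l=7$ by \eqref{small}. If $\sigma_B=1$, then $B$ contains a whole line $a_i^+$, and so meets $w^+$. The same applies to $C$ and $z^-$. Thus \eqref{exact} gives $e\le11-\sigma_B-\sigma_C$, and \eqref{enlarge} gives $e'\le14$. This is the final contradiction.
\end{proof}

\section{Proof of optimality}

To prove Theorem \ref{main}(b) we need a zero entry of $M^3$ for $q=2$, and a zero entry of $M^2$ for every other prime power. By Lemma \ref{strips}, the entry $M^2(\alpha,\beta)$ counts the paths $y\to a\to b\to u$ with
\begin{equation}\label{two}
a\ne z,\qquad b\ne w,\qquad (y,a,b)\notin\cT,\qquad (a,b,u)\notin\cT.
\end{equation}
Any arcs $y\to z$ and $w\to u$ determine labels $\alpha$ and $\beta$, so we may choose these arcs freely.

\medskip
\noindent{\bf Case 1:} $q=2$. In Example \ref{C1} take $\alpha=(0,6,0)$ and $\beta=(6,1,2)$. A strip $06abcd61$ must have
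\[ab\in\{13,15,30,35\},\qquad cd\in\{24,54,30,60\}.\]
The condition $b\to c$ leaves the words $abcd=1354$, $1524$, $3524$, $3024$, $3060$. Each contains one of the triples $135$, $524$, $302$, $060$ of $\cT$. Hence $M^3(\alpha,\beta)=0$.

\medskip
\noindent{\bf Case 2:} $q=3,4$. Let $P=\ZZ/n\ZZ$, and let $D\subset P$ be a perfect difference set with $qD=D$. Then
\begin{equation}\label{singer}
\lambda(x)=x+D,\qquad \cT=\{(x,\,x+d,\,x+d+qd):x\in P,\ d\in D\}
\end{equation}
is a triangle presentation \cite{cmsz}. The paths \eqref{two} correspond to the triples $(d_1,d_2,d_3)\in D^3$ with sum $u-y$ such that
\begin{equation}\label{four}
d_1\ne z-y,\qquad d_3\ne u-w,\qquad d_2\ne qd_1,\qquad d_3\ne qd_2.
\end{equation}

Take $y=0$ and $u=7$. For $q=3$, let $D=\{0,1,3,9\}$. The only triples with sum $7$ modulo $13$ are the permutations of $(1,3,3)$. Of these, only $(3,3,1)$ satisfies the last two conditions in \eqref{four}. It is excluded by taking $z=3$.

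For $q=4$, let $D=\{3,6,7,12,14\}$. The only triples with sum $7$ modulo $21$ are the permutations of $(7,7,14)$. Of these, only $(7,14,7)$ satisfies the last two conditions. It is excluded by taking $z=7$.

\medskip
\noindent{\bf Case 3:} $q\ge5$. We construct a triangle presentation on the plane $P$ over $\FF_q$. Write points as $[x_0:x_1:x_2]$, with indices modulo $3$. They are of three kinds:
\begin{itemize}
\item the points with no zero coordinate, which form a group $G$ under coordinatewise multiplication;
\item the points $p_i(t)$, for $t\in\FF_q^\times$, given by $x_i=0$ and $x_{i+1}=-tx_{i+2}$;
\item the points $o_i$, whose only nonzero coordinate is $x_i$.
\end{itemize}
Let $\rho_i:G\to\FF_q^\times$ be the homomorphism $\rho_i(x)=x_{i+1}/x_{i+2}$. Let $D$ be the set of points of $G$ with coordinate sum zero, so that $\#D=q-2\ge3$.

The cyclic shift $\tau$ of coordinates permutes $D$, and $d\cdot\tau(d)\cdot\tau^2(d)=1$ in $G$. The fixed points of $\tau$ in $D$ have the form $[1:\omega:\omega^2]$ with $1+\omega+\omega^2=0$, so there are at most two. We may therefore choose an orbit $\{g_0,g_1,g_2\}\subset D$ of length three. Put $\kappa_i=\rho_i(g_i)$, and define
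\begin{align*}
\lambda(x)&=xD\cup\{p_i(\rho_i(x)):i=0,1,2\}\qquad(x\in G),\\
\lambda(p_i(t))&=\{x\in G:\rho_i(x)=t/\kappa_i\}\cup\{o_i,\ p_i(-t/\kappa_i)\},\\
\lambda(o_i)&=\{p_i(t):t\in\FF_q^\times\}\cup\{o_{i+1},o_{i+2}\}.
\end{align*}
These are the lines $\sum y_i/x_i=0$, $\kappa_iy_{i+1}=ty_{i+2}$ and $y_i=0$ respectively. Each line occurs once, so $\lambda$ is a bijection. Let $\cT$ consist of the cyclic permutations of the following triples, where $x\in G$, $t\in\FF_q^\times$ and $i=0,1,2$.
\begin{itemize}
\item[(T1)] $(x,\ xd,\ xd\,\tau(d))$, for $d\in D-\{g_0,g_1,g_2\}$;
\item[(T2)] $(x,\ xg_i,\ p_i(\kappa_i\rho_i(x)))$;
\item[(T3)] $(o_i,\ p_i(t),\ p_i(-t/\kappa_i))$;
\item[(T4)] $(o_0,o_1,o_2)$ and $(o_0,o_2,o_1)$.
\end{itemize}
The triples (T1) imitate \eqref{singer}, and are an instance of the symmetric construction in \cite[Section 3]{lo}. The others complete them to a projective plane.

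\begin{lemma}\label{torus}
The set $\cT$ is a triangle presentation, and $M^2$ has a zero entry.
\end{lemma}

\begin{proof}
Consecutive entries of each triple form an arc, by the definition of $\lambda$. We check that each arc begins exactly one triple.

The family (T1) is closed under cyclic permutation, which replaces $(x,d)$ by $(xd,\tau(d))$. It accounts once for each arc $x\to xd$ with $d\ne g_0,g_1,g_2$. For fixed $i$, the three cyclic permutations of (T2) account once each for the arcs $x\to xg_i$, the arcs from $G$ to the points $p_i(t)$, and the arcs from the points $p_i(t)$ to $G$. Those of (T3) account once each for the arcs $o_i\to p_i(t)$, $p_i(t)\to p_i(-t/\kappa_i)$ and $p_i(t)\to o_i$. Finally (T4) accounts for the six arcs among the $o_i$. There are no other arcs.

Now take
\[y=w=o_0,\qquad z=p_0(\kappa_0),\qquad u=p_0(1),\]
and suppose that $y\to a\to b\to u$ satisfies \eqref{two}. We have
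\[u^-=\{o_0,\ p_0(-\kappa_0)\}\cup\{x\in G:\rho_0(x)=1\},\]
and $b\ne o_0$. Neither $o_1^+$ nor $o_2^+$ contains any other point of $u^-$, so $a=p_0(t)$ for some $t$. If $b\in G$, then $t=\kappa_0$ and $a=z$. Otherwise $b=p_0(-t/\kappa_0)$, and $(y,a,b)$ is a triple (T3). Both possibilities contradict \eqref{two}.
\end{proof}

This completes the proof of Theorem \ref{main}. We next show that the exponent is not determined by $q$.

\begin{proposition}\label{exp2}
Let $q\ge13$ be a prime power, let $P=\FF_{q^3}^\times/\FF_q^\times$, and let $D$ be the Singer difference set of classes of trace zero. Then the group defined by \eqref{singer} has exponent $2$.
\end{proposition}

\begin{proof}
Write $P$ multiplicatively, and put $\gamma=u/y$. We need a triple in $D^3$ with product $\gamma$ satisfying \eqref{four}.

Suppose that $\gamma=1$. At least $q-2$ elements $d\in D$ have $d^q\ne d$. The corresponding triples $(d,d^{q^2},d^q)$ satisfy the last two conditions, and the first two conditions exclude at most two of them.

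Suppose that $\gamma\ne1$. Since $D$ is a perfect difference set, a product of two elements of $D$ determines them up to order. So each of the first two conditions excludes at most two triples. If $d_2=d_1^q$, then $d_3/d_1^{q^2}=\gamma$, which has just one solution. So the third condition excludes one triple, and similarly so does the fourth. It therefore suffices to find more than six triples with product $\gamma$.

Lift $\gamma$ to $\FF_{q^3}^\times$, and regard $D$ as a projective line over $\FF_q$. The triples correspond to the rational points of the curve $\mathrm{Tr}\bigl(\gamma(d_1d_2)^{q+q^2}\bigr)=0$, which has bidegree $(2,2)$. Over $\FF_{q^3}$, in the coordinates $X_i=d_1^{q^i}$ and $Y_i=d_2^{q^i}$, its equation is
\[\sum_{i=0}^2\gamma^{q^i}X_{i+1}X_{i+2}Y_{i+1}Y_{i+2}=0,\qquad \sum X_i=\sum Y_i=0.\]
The three products $X_{i+1}X_{i+2}$ are linearly independent on the line and have no common zero. So the curve contains no fibre of either projection.

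If the curve is geometrically integral, it has arithmetic genus one. It then has at least $q+1-2\sqrt q>6$ rational points, by Hasse's theorem if it is smooth, and by rational parametrization if it is singular. Otherwise it contains the graph of a projective transformation $\phi$. Let $O_i$ be the point of the line with $i$th coordinate zero. The equation shows that $\phi(O_i)=O_{i\pm1}$, so $\phi$ permutes the $O_i$ cyclically. Frobenius also permutes them cyclically, so $\phi$ agrees with its Frobenius conjugate at three points. Hence $\phi$ is defined over $\FF_q$, and its graph has $q+1$ rational points.
\end{proof}

\section{Irreducibility for other lattices}

Without vertex transitivity the number of orbits is unbounded, so there is no bound on the exponent in terms of $q$. Irreducibility and aperiodicity nevertheless hold in great generality. The argument below is an elementary form of the Hecke operator method of Caprace and Thom \cite{ct}, without their assumption of Weyl transitivity.

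\begin{proposition}\label{general}
Let $X$ be a thick locally finite building of type $(W,S)$. Let $\Gamma$ be a group of type preserving automorphisms with finite chamber stabilizers, such that the sum of $1/\#\Gamma_c$ over the chamber orbits is finite. Suppose that $g\in W$ has a reduced expression $s_1\cdots s_m$ involving every element of $S$. Then, for any chambers $c,c'$ and all sufficiently large $r$, there are chambers $c=c_0,\dots,c_r\in\Gamma c'$ with each consecutive pair at Weyl distance $g$.
\end{proposition}

\begin{proof}
Give the orbit $\Gamma c$ the mass $1/\#\Gamma_c$, and work in the resulting $L^2$ space. Let $Q_sf(c)$ be the average of $f$ over the other chambers in the $s$-panel of $c$. The operator $Q_s$ is self-adjoint and preserves integrals. On a panel with $N+1\ge3$ chambers its eigenvalues are $1$ and $-1/N$. So $\|Q_sf\|<\|f\|$ unless $f$ is constant on $s$-panels, in which case $Q_sf=f$.

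Put $Q=Q_{s_1}\cdots Q_{s_m}$. This is a Markov operator whose transitions are the pairs at Weyl distance $g$. If $\|Qf\|=\|f\|$, then $f$ is fixed by $Q_{s_m},\dots,Q_{s_1}$ in turn, and so is constant.

Let $j\ge1$, and let $Y$ be a nonempty set of orbits closed under the transitions of $Q^j$. Then $Q^j1_Y\ge1_Y$, and equality holds because the integrals agree. Hence $\|Q1_Y\|=\|1_Y\|$, and $Y$ contains every orbit. Thus all powers of $Q$ are irreducible, which means that $Q$ is irreducible and aperiodic.
\end{proof}

If $W$ is irreducible and affine, its proper standard parabolic subgroups are finite. The proposition then applies to every nontrivial translation $g$, whether regular or parallel to a wall.

\end{document}
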